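# An elementary proof of the classification of locally conformally flat steady Ricci solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Chen proved that a complete locally conformally flat gradient steady Ricci soliton of dimension $n\ge3$ is flat or, up to scaling, the Bryant soliton. We give a short proof that uses only basic Riemannian geometry and ordinary differential inequalities. The key point is that a Riccati inequality along a single gradient line forces the Ricci curvature on that line to be nonnegative. The proof does not use the Ricci flow, a maximum principle, real analyticity, or any splitting or holonomy theorem. It includes the uniqueness of the rotationally symmetric soliton.

## 1. Introduction

A *gradient steady Ricci soliton* is a connected Riemannian manifold $(M^n,g)$ with a smooth function $F$ such that $\operatorname{Ric}=\nabla^2F$. For $n\ge 3$, Bryant [1] constructed a complete, positively curved, rotationally symmetric example on $\mathbb R^n$; see also [11, Chapter 1]. It is called the *Bryant soliton*. We prove the main theorem of Cao and Chen [3, Theorems 1.1 and 1.2].

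**Theorem.** *A complete locally conformally flat gradient steady Ricci soliton of dimension $n\ge3$ is either flat or, up to scaling, isometric to the Bryant soliton.*

### Earlier proofs

Cao and Chen [3] start from the nonnegativity of the curvature operator. This comes from the localized Ricci flow pinching estimates of B.-L. Chen [10] for $n=3$ and Z.-H. Zhang [18] for $n\ge4$. Hamilton's strong maximum principle then leaves two cases. Positive curvature is treated with a formula for the norm of the Cotton tensor and the Gauss–Codazzi equations. Reduced holonomy is treated with the Berger–Simons classification. Bryant's uniqueness theorem finishes the proof.

Catino and Mantegazza [7] gave an independent proof for $n\ge4$. It uses the evolution equation of the Weyl tensor, the theory of Codazzi tensors, and again nonnegativity of the curvature. This approach was extended to ancient flows in [8].

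The local part of the problem is to show that $g$ is a warped product near regular points of $F$. It has short proofs [9, 13].

The classification is also known under weaker hypotheses:

- for Bach-flat solitons, under a positive Ricci curvature assumption [2];
- for solitons with vanishing $D$-tensor, by Cao–Chen [4] and Cao–Yu [5];
- for solitons with harmonic Weyl curvature, by Kim [15]; see also [6, 16].

Without a curvature sign, these works construct warped product models and then determine which complete manifolds can be assembled from them. In [15] the assembly uses real analyticity.

### What is new

The statement is not new. The contribution is a simpler global argument, whose new steps are Lemmas 2 and 3.

- Lemma 2 proves $\operatorname{Ric}\ge0$ one gradient line at a time. It replaces the pinching estimates, and does not even assume that the scalar curvature is nonnegative.
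- Lemma 3 finds the centre of symmetry by differentiating one identity at the endpoint of one gradient line. It replaces the strong maximum principle and the case analyses.

The exponential map at the centre then gives rotational symmetry directly. We never study the intrinsic curvature or topology of the level sets, and never glue local models. All dimensions $n\ge3$ are treated together.

We use only the standard curvature identities, the vanishing of the Weyl and Cotton tensors of a conformally flat metric, Jacobi fields, the Hopf–Rinow theorem and Gronwall's inequality. The existence of the Bryant soliton is needed only to name the answer.

Several ingredients are borrowed, though all are proved below. Identity (2) is Hamilton's [14]. Lemma 1 is due to Cao and Chen, and our proof uses the identity of Fernández-López and García-Río [12]. System (5) is a form of the usual equations for rotationally symmetric solitons [1]. Its second equation is the weighted Riccati equation of Bakry–Émery geometry [17]. Excluding negative curvature by a backward blow-up is also the mechanism of [10, 18], where it is applied to a parabolic equation.

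### Notation

Put $m=n-1$ and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Let $S$ be the scalar curvature. We regard $\operatorname{Ric}$ both as a bilinear form and as an endomorphism. Set
$$V=\nabla F,\qquad U=\{V\neq0\},\qquad u=|V|,\qquad \nu=V/u\ \text{ on }U .$$
The soliton equation reads $\nabla_XV=\operatorname{Ric}X$. In particular, $\operatorname{Ric}=0$ on $M\setminus\overline U$. Differentiating the equation gives
$$R(X,Y)V=(\nabla_X\operatorname{Ric})Y-(\nabla_Y\operatorname{Ric})X. \tag{1}$$
Tracing over $X$ and using the contracted Bianchi identity, we get
$$\nabla S=-2\operatorname{Ric}V,\qquad\text{hence}\qquad S+|V|^2=C \tag{2}$$
for a constant $C$. No sign of $C$ is assumed.

## 2. The Ricci tensor at a regular point

**Lemma 1.** *There are smooth functions $\lambda,\mu$ on $U$ such that*
$$\operatorname{Ric}\nu=\lambda\nu,\qquad \operatorname{Ric}X=\mu X\quad\text{for all }X\perp\nu. \tag{3}$$

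*Proof.* Put $\lambda=\operatorname{Ric}(\nu,\nu)$ and $A=\operatorname{Ric}-\frac{S}{2m}\operatorname{Id}$. The Cotton tensor vanishes, which means that $(\nabla_XA)Y=(\nabla_YA)X$. By (1) and (2),
$$m\,R(X,Y)V=\operatorname{Ric}(Y,V)X-\operatorname{Ric}(X,V)Y.$$
Take $Y=\nu$ and $X\perp\nu$, and divide by $u$:
$$m\,R(X,\nu)\nu=\lambda X-\operatorname{Ric}(X,\nu)\nu .$$
The left side is orthogonal to $\nu$. Hence $\operatorname{Ric}(X,\nu)=0$ and $R(X,\nu)\nu=\frac\lambda mX$.

Since the Weyl tensor vanishes and $\langle AX,\nu\rangle=0$, we also have
$$(n-2)\,R(X,\nu)\nu=AX+\langle A\nu,\nu\rangle X .$$
So $A$, and therefore $\operatorname{Ric}$, is a multiple of the identity on $\nu^\perp$. This proves (3), with $\mu=(S-\lambda)/m$. ∎

## 3. Along one gradient line

By (3) and the soliton equation,
$$\nabla_\nu\nu=0,\qquad \nabla_X\nu=hX\quad(X\perp\nu),\qquad\text{where } h=\mu/u .$$

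A *gradient line* is a maximal integral curve $\gamma:(\alpha,\beta)\to U$ of $\nu$. It is a unit speed geodesic, so by completeness it extends to a geodesic defined on $\mathbb R$. By maximality, **$V$ vanishes at any finite endpoint of a gradient line.** Primes will denote derivatives along $\gamma$.

Let $B=\nabla\nu$, and let $X\perp\nu$ be parallel along $\gamma$. Since $B\nu=0$,
$$R(X,\nu)\nu=(\nabla_XB)\nu-(\nabla_\nu B)X=-B^2X-(\nabla_\nu B)X=-(h^2+h')X. \tag{4}$$
Taking the trace gives $\lambda=-m(h'+h^2)$. We also have $u'=\lambda$, and (2) reads $\lambda+muh+u^2=C$. In terms of $w=u+mh$, these equations become
$$u'=\lambda=C-uw,\qquad w'=-mh^2=-\frac{(w-u)^2}{m}. \tag{5}$$

Finally, put $\varphi=\exp\int h$ on $(\alpha,\beta)$. This positive function is defined up to a positive constant factor, and it satisfies
$$m\varphi''=-\lambda\varphi,\qquad \mu\varphi=u\varphi'. \tag{6}$$

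**Lemma 2.** *On every gradient line, $\beta=\infty$ and $\varphi$ is concave and nondecreasing. Moreover, $\operatorname{Ric}\ge0$ on $M$.*

*Proof.* We first show that $\lambda\geq 0$. By (5),
$$\lambda'=-w\lambda+muh^2\ \ge\ -w\lambda, \tag{7}$$
so $\lambda\exp\int w$ is nondecreasing. Suppose that $\lambda(t_0)<0$. Then $u'=\lambda<0$ on $(\alpha,t_0]$, so $u\ge u(t_0)>0$ there. Since $u$ tends to zero at a finite endpoint, $\alpha=-\infty$.

Consider $z=u+mw$. By (5),
$$z'=C-(u^2-uw+w^2)\le C-\tfrac12(u^2+w^2)\le C-\varepsilon z^2,\qquad \varepsilon=\frac1{2(1+m^2)} .$$
Thus
$$(\arctan z)'\le\frac{C-\varepsilon z^2}{1+z^2}. \tag{8}$$
We claim that the right side is bounded above by a negative constant near $t=-\infty$.

This is clear if $C<0$. If $C\ge0$, then $uw=C-\lambda>0$ on $(-\infty,t_0]$. Hence $w>0$ there, and $\lambda'>0$ by (7). It follows that $u'\le\lambda(t_0)<0$ on $(-\infty,t_0]$, so $z>u\to\infty$ as $t\to-\infty$. The right side of (8) then tends to $-\varepsilon$, which proves the claim.

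The claim contradicts the boundedness of $\arctan z$. Therefore $\lambda\ge0$.

Now $u$ is positive and nondecreasing, so $\beta=\infty$. By (6), $\varphi$ is concave. A positive concave function on $(\alpha,\infty)$ is nondecreasing, so $\mu=u\varphi'/\varphi\ge0$. Thus $\operatorname{Ric}\ge0$ on $U$, and by continuity on $\overline U$. Elsewhere $\operatorname{Ric}=0$. ∎

## 4. The centre

If $\operatorname{Ric}\equiv0$, then $g$ is flat, because its Weyl tensor vanishes. **From now on we assume that $\operatorname{Ric}\not\equiv0$.** Since $\operatorname{Ric}=0$ outside $\overline U$, there is a point $q\in U$ with $\operatorname{Ric}_q\neq0$. Evaluating (2) at $q$ and using Lemma 2 gives $C>0$.

**Lemma 3.** *There is a point $p$ with $V(p)=0$ and $\operatorname{Ric}_p=\frac Cn\operatorname{Id}$.*

*Proof.* Let $\gamma$ be the gradient line through $q$. Its function $\varphi$ is not constant, since otherwise (6) would give $\lambda=\mu=0$. A positive concave function on $\mathbb R$ is constant, so $\alpha$ is finite. Shift the parameter so that $\alpha=0$, and put $p=\gamma(0)$. Then $V(p)=0$.

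Extend the functions $u,\lambda,\mu$ of $t$ smoothly from $(0,\infty)$ to $\mathbb R$ by the formulas
$$u=\langle V,\gamma'\rangle,\qquad\lambda=\operatorname{Ric}(\gamma',\gamma'),\qquad \mu=(S-\lambda)/m .$$
Then $m\mu$ is the trace of $\operatorname{Ric}$ over $\gamma'^\perp$, so $\mu\ge0$ on all of $\mathbb R$ by Lemma 2. Extend $\varphi$ to $\mathbb R$ as a solution of the linear equation $m\varphi''=-\lambda\varphi$. On $(0,\infty)$ it is concave, nondecreasing and nonconstant, so $\varphi'(0)>0$.

The identity $\mu\varphi=u\varphi'$ holds for $t\ge0$. Evaluate it and its derivative at $t=0$, using $u(0)=0$ and $u'=\lambda$:
$$\mu(0)\varphi(0)=0,\qquad \mu'(0)\varphi(0)=\big(\lambda(0)-\mu(0)\big)\varphi'(0). \tag{9}$$
If $\varphi(0)\neq0$, then $\mu(0)=0$ is a minimum of $\mu$, and so $\mu'(0)=0$. In either case $\mu'(0)\varphi(0)=0$, and (9) gives $\lambda(0)=\mu(0)$.

Letting $t\downarrow0$ in (3), we see that $\operatorname{Ric}_p$ is a multiple of the identity. Its trace is $C$ by (2). ∎

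## 5. Rotational symmetry

**Lemma 4.** *The map $\exp_p:T_pM\to M$ is a diffeomorphism, and the geodesic rays from $p$ are gradient lines. In polar coordinates,*
$$g=dt^2+\varphi(t)^2g_{\mathbb S^m},$$
*where $\varphi$ is the function in (6), normalized so that $\varphi(0)=0$ and $\varphi'(0)=1$.*

*Proof.* Let $\sigma(t)=\exp_p(t\theta)$ with $|\theta|=1$. Along $\sigma$, write $V=f\sigma'+Y$ with $Y\perp\sigma'$. Then $f(0)=0$ and $Y(0)=0$.

We have $f'=\operatorname{Ric}(\sigma',\sigma')\ge0$ and $f'(0)=C/n>0$. Hence on each interval $(0,T]$ we have $u\ge f\ge ct$ for some $c>0$. In particular, $\sigma(t)\in U$ for all $t>0$.

By (3), $\operatorname{Ric}\sigma'=\mu\sigma'+(\lambda-\mu)\langle\nu,\sigma'\rangle\nu$. Taking components normal to $\sigma'$ gives
$$\nabla_{\sigma'}Y=\frac{\lambda-\mu}{u}\,\langle\nu,\sigma'\rangle\,Y\qquad(t>0).$$
Here $\lambda$ and $\mu$ are the eigenvalues of $\operatorname{Ric}_{\sigma(t)}=\frac Cn\operatorname{Id}+O(t)$, so $\lambda-\mu=O(t)$. The coefficient of $Y$ is therefore bounded on $(0,T]$, and Gronwall's inequality gives $Y\equiv0$. Thus $\sigma|_{(0,\infty)}$ is a gradient line.

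Two maximal integral curves that meet agree up to a shift of parameter. If both have domain $(0,\infty)$, the shift is zero. Since no ray returns to $p\notin U$, the map $\exp_p$ is injective. It is surjective by the Hopf–Rinow theorem.

Let $\varphi_\theta$ be the function $\varphi$ of the gradient line $\sigma$, extended to $t=0$ as before. Since $\mu\to C/n$ and $u\to0$ as $t\downarrow0$, (6) gives $\varphi_\theta(0)=0$. We may therefore normalize it so that
$$m\varphi_\theta''=-\lambda\varphi_\theta,\qquad\varphi_\theta(0)=0,\qquad\varphi_\theta'(0)=1. \tag{10}$$
By (4), the normal Jacobi fields along $\sigma$ that vanish at $t=0$ are the fields $\varphi_\theta X$, with $X$ parallel and normal. Since $\varphi_\theta>0$ for $t>0$, the bijection $\exp_p$ is a diffeomorphism, and
$$\exp_p^*g=dt^2+\varphi_\theta(t)^2g_{\mathbb S^m}.$$

Finally, $\nabla F$ is radial and $\mathbb S^m$ is connected, so $F$ depends only on $t$. So does $\lambda=F''(t)$. By (10), $\varphi_\theta$ is independent of $\theta$. ∎

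## 6. Uniqueness

At this point one could quote Bryant's uniqueness theorem, as in [3]. System (5) also gives it in a few lines.

Replacing $g$ by $Cg$ preserves the soliton equation and makes $C=1$. Take two solitons as in Lemma 4, both with $C=1$, and label their functions by $i=1,2$. Fix $T>0$.

By (10), $\varphi_i(0)=\varphi_i''(0)=0$ and $\varphi_i'(0)=1$. Hence, on $(0,T]$,
$$u_i=O(t),\qquad h_i=\frac1t+O(t),\qquad w_i=\frac mt+O(t).$$
So $a=u_1-u_2$ and $b=w_1-w_2$ tend to $0$ as $t\downarrow0$. By (5) and $m(h_1-h_2)=b-a$,
$$a'=-w_1a-u_2b,\qquad b'=-(h_1+h_2)(b-a).$$
Therefore $E=a^2+b^2$ satisfies
$$E'=-\frac2t\Big((m-1)a^2+(a-b)^2+b^2\Big)+O(t)\,E\ \le\ KE\qquad\text{on }(0,T]$$
for some constant $K$. Since $E(0^+)=0$, Gronwall's inequality gives $E\equiv0$. As $T$ was arbitrary, $h_1=h_2$ on $(0,\infty)$. Hence $\varphi_1=\varphi_2$, and the two solitons are isometric.

Thus in each dimension $n\ge3$ there is, up to scaling, at most one complete nonflat locally conformally flat gradient steady soliton. The Bryant soliton is one, because rotationally symmetric metrics are locally conformally flat. This proves the Theorem. ∎

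**Remark.** Conformal flatness was used only to prove (3) and to pass from Ricci-flat to flat. So the same proof shows that *a complete gradient steady soliton of dimension $n\geq 3$ satisfying (3) is Ricci-flat or, up to scaling, the Bryant soliton.* Condition (3) is equivalent to the vanishing of the $D$-tensor of [4]. We therefore also recover the steady classification of Cao and Yu [5], with no further work.
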